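\documentclass[envcountsect,11pt,letterpaper]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\out}{\operatorname{out}}
\title{Graphs can be compactly indexed for pattern matching without knowing their best order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An index for an edge-labeled graph decides whether a pattern $P$ labels a walk. Cotumaccio [DCC 2022] showed that every graph has an index, built in polynomial time, that takes about $\log\sigma+\log q$ bits per edge and answers in $O(|P|q^2\log(q\sigma))$ time. Here $\sigma$ is the alphabet size and $q$ is the width of the maximum co-lex relation. This width, like the smaller one of Becker et al.\ [SPIRE 2024], depends on a fixed order of the alphabet and accounts only for co-lexicographic orders of the nodes. We remove both restrictions.

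Let $q^*\le q$ be the width under the \emph{best} alphabet order, and let $c\le q^*$ be the minimum width of \emph{any} path-coherent preorder on the nodes. In randomized polynomial time, and without computing either number, we build an index of $O(m(\log\sigma+\log q^*+\log\log m))$ bits with worst-case query time $O(|P|c^2\log^4m)$, where $m$ is the number of edges of a quotient graph. In particular:
\begin{enumerate}
\item There are graphs with $c=1$ on which both earlier widths are linear in the number of nodes for every alphabet order.
\item We match the best alphabet order, up to lower-order losses, although deciding whether some alphabet order makes a graph Wheeler is NP-hard.
\item Under the OuMv$_k$ hypothesis, the exponent $2$ cannot be lowered.
\end{enumerate}
The main tools are a ternary \emph{betweenness relation}, which captures all path-coherent preorders at once, and a semidefinite program that turns this relation into a single numbering of the nodes.
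\end{abstract}

\section{Introduction}

Searching for a string in a labeled graph is a basic task in pangenomics and in graph databases.

\paragraph{\textbf{Graph pattern matching.}} Given a graph $G=(V,E)$ whose edges are labeled by an alphabet $\Sigma$ of size $\sigma$, and a pattern $P\in\Sigma^*$, decide whether some walk of $G$ is labeled $P$.

\medskip
We are interested in \emph{indexes}: small data structures that are built once from $G$ and then answer the question for any $P$. Under the Orthogonal Vectors Hypothesis, polynomial preprocessing does not allow query time $O(|E|^\delta|P|^\beta)$ with $\delta<1$ or $\beta<1$ \cite{EMT}. Fast indexes must therefore exploit the structure of the graph.

The most successful structural property is \emph{path coherence}. The Wheeler graphs of Gagie, Manzini and Sir\'en \cite{GMS} have a total order on their nodes in which reading a letter maps intervals to intervals, so a search only has to maintain two endpoints. Cotumaccio and Prezza \cite{CP} extended this idea to all graphs by means of partial \emph{co-lex orders} (see also \cite{CDPP}). The query time is then quadratic in the width of the order, but minimizing the width is NP-hard. Cotumaccio avoided this obstacle by passing to co-lex \emph{relations}. For each order of the alphabet there is a maximum such relation $\le_G$, it is a preorder, and it defines a quotient graph $(V/_{\le_G},E/_{\le_G})$.

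\begin{theorem}[\cite{Cot}]\label{thm:old}
Fix an order on $\Sigma$, and let $q$ be the width of $\le_G$. In $O(|E|^2+|V/_{\le_G}|^{5/2})$ time one can build an index of
\[
|E/_{\le_G}|(\lceil\log\sigma\rceil+\lceil\log q\rceil+2)(1+o(1))+|V/_{\le_G}|(1+o(1))
\]
bits with query time $O(|P|q^2\log(q\sigma))$.
\end{theorem}

Becker, Kim, Prezza and Tosoni \cite{BKPT} lowered the width further by first collapsing the coarsest forward-stable partition. The resulting \emph{CFS order} can be encoded in linear space \cite{BCKPT}. To our knowledge, its width is the smallest parameter previously known to give such an index in polynomial time.

The conclusions of \cite{Cot} point out two limitations, and both apply to CFS orders as well. First, the width depends on an order of the alphabet, which has nothing to do with the matching problem. Choosing this order well is difficult: it is NP-hard to decide whether some choice makes a graph Wheeler \cite{DMP}. Second, a search needs only path coherence, and co-lex relations are just one way of obtaining it.

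\section{Our contribution}

Let $q^*$ be the minimum of $q$ over all orders of the alphabet, and let $c$ be the minimum width of a path-coherent preorder on $V$. We introduce the \emph{betweenness width} $b$, which satisfies
\[
b\le c\le q^*\le q .
\]
Our main result (Theorem~\ref{thm:main}) is an index, built in randomized polynomial time, with
\[
O\big(m(\log\sigma+\log q^*+\log\log m)\big)\ \text{bits}
\qquad\text{and}\qquad
O(|P|\,b^2\log^4m)\ \text{query time},
\]
where $m\le|E/_{\le_G}|+1$. The index is static, its answers are always correct, and the time bound holds for all patterns simultaneously. It improves on Theorem~\ref{thm:old} and on \cite{BKPT} as follows.
\begin{enumerate}
\item The query time is governed by the best path-coherent preorder, whether or not it is co-lexicographic. One can have $b=c=1$ and $q^*\ge|V|-2$.
\item The space is governed by the best alphabet order. One can have $q^*=1$ and $q\ge|V|-1$.
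\item Both gaps persist for CFS orders, and $q^*$ can be replaced by the CFS width under the best alphabet order (Corollary~\ref{cor:cfs}).
\end{enumerate}
We also show that the quadratic dependence on the width is conditionally optimal (Proposition~\ref{prop:lower}).

These gains have a price. The construction is randomized, and its running time is a larger polynomial than in Theorem~\ref{thm:old}. The query time has more logarithmic factors. The space has a larger constant and a $\log\log m$ term, which can be removed if $q^*$ replaces $b$ in the query time (Corollary~\ref{cor:nologlog}). Thus Theorem~\ref{thm:old} remains preferable when $q$ is already close to $b$.

The proof has three steps. Section~\ref{sec:def} records which nodes lie between two others, instead of which nodes are smaller. This gives a ternary version of the simulation preorder \cite{HHK}. As with co-lex relations, there is a maximum one, and every set reached by a pattern is closed under it.

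Section~\ref{sec:order} numbers the nodes so that every closed set consists of $O(b\log m)$ intervals. Such low-crossing orders go back to Chazelle and Welzl \cite{CW}, and our halving scheme follows Har-Peled \cite{HP}. His linear program has one constraint per set, whereas we may have exponentially many sets. We replace these constraints by a single semidefinite one, in the style of Lov\'asz's theta function \cite{Lov}.

Section~\ref{sec:space} shows that \emph{any} such numbering makes the graph compressible. The best alphabet order appears only in the analysis, through the infimum and supremum strings used in \cite{KOP}.

\section{Notation}\label{sec:not}

An edge from $u$ to $v$ labeled $a$ is written $(u,v,a)$. As in \cite{Cot}, nodes without incoming edges are marked by a special smallest letter $\#$. We implement this by giving each of them a self-loop labeled $\#$. From now on these loops are part of $G$, so \emph{every node has an incoming edge}. This changes neither the co-lex relations nor the occurrences of patterns over the original alphabet.

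We assume that $\Sigma=\{1,\dots,\sigma\}$, that every letter labels an edge, and that $\sigma\ge2$; with one letter, every pattern occurs. Logarithms are binary, and the model is the word RAM.

For $U\subseteq V$, let $\delta(U,\alpha)$ be the set of endpoints of walks labeled $\alpha$ that start in $U$. Put $R(\alpha)=\delta(V,\alpha)$. Then $P$ occurs if and only if $R(P)\ne\emptyset$.

Let $\le$ be a preorder on $V$. A \emph{chain} is a set of pairwise comparable nodes, which we always list in nondecreasing order. The \emph{width} is the minimum number of chains that partition $V$. A set $U$ is \emph{convex} if $x\le v\le y$ and $x,y\in U$ imply $v\in U$. The preorder is \emph{path-coherent} if $\delta(U,a)$ is convex for every convex $U$ and every letter $a$.

Fix an order $\preceq$ on $\Sigma$. A reflexive relation $\le$ on $V$ is a \emph{co-lex relation} if, whenever $u\le v$, $u\ne v$ and $(u',u,a),(v',v,a')\in E$,
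\begin{equation}\label{eq:colex}
a\preceq a',\qquad\text{and}\qquad a=a'\ \Longrightarrow\ u'\le v'.
\end{equation}
We use the following facts from \cite{Cot}: the union $\le_G$ of all co-lex relations is a co-lex relation, it is a preorder, and it is path-coherent. In particular, $c\le q^*$. Words of equal length, and left-infinite words, are compared co-lexicographically, that is, starting from the last letter.

A \emph{run} of a set of integers is a maximal interval contained in it.

\section{Definitions and first results}\label{sec:def}

\begin{definition}
A set $T\subseteq V^3$ is a \emph{betweenness relation} if, for every $(x,v,y)\in T$ and every two edges $(x',x,a),(y',y,a)$ with the same label, there is an edge $(v',v,a)$ such that $(x',v',y')\in T$.
\end{definition}

The nodes in a triple need not be distinct. No order on the alphabet is involved.

\begin{lemma}\label{lem:max}
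There is a maximum betweenness relation $B$, and it can be computed in polynomial time. It contains all triples $(x,x,y)$ and $(x,y,y)$. Moreover, $(x,v,y)\in B$ if and only if $(y,v,x)\in B$.
\end{lemma}

\begin{proof}
A union of betweenness relations is a betweenness relation, so $B$ exists. To compute it, start from $V^3$ and repeatedly delete a triple that violates the definition. By induction, no triple of $B$ is ever deleted, and what remains is a betweenness relation. The triples $(x,x,y)$ form a betweenness relation, with $v'=x'$. Finally, reversing all triples preserves the definition. \qed
\end{proof}

\begin{definition}
A set $U\subseteq V$ is \emph{closed} if $x,y\in U$ and $(x,v,y)\in B$ imply $v\in U$. A \emph{line} is a sequence $v_1,\dots,v_k$ of distinct nodes such that $(v_i,v_j,v_l)\in B$ for all $i<j<l$. The \emph{betweenness width} $b$ is the minimum number of lines that partition $V$.
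\end{definition}

A subsequence of a line is a line, and a closed set meets each line in consecutive elements. Every set $S$ has a smallest closed superset $\cl(S)$, which can be computed in polynomial time by adding nodes as long as the definition requires it.

\begin{lemma}[Path coherence]\label{lem:coherence}
If $U$ is closed, then so is $\delta(U,a)$. In particular, every $R(\alpha)$ is closed.
\end{lemma}

\begin{proof}
Let $x,y\in\delta(U,a)$ and $(x,v,y)\in B$. Choose edges $(x',x,a)$ and $(y',y,a)$ with $x',y'\in U$. There is an edge $(v',v,a)$ with $(x',v',y')\in B$. Hence $v'\in U$ and $v\in\delta(U,a)$. The second claim follows because $V$ is closed. \qed
\end{proof}

The next lemma shows that $B$ accounts for all path-coherent preorders.

\begin{lemma}\label{lem:all}
If $\le$ is a path-coherent preorder and $x\le v\le y$, then $(x,v,y)\in B$. Consequently, $b\le c$.
\end{lemma}

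\begin{proof}
Let $H(x,y)$ be the set of nodes $v$ such that $s\le v\le t$ for some $s,t\in\{x,y\}$. It is the smallest convex set containing $x$ and $y$. We check that the triples $(x,v,y)$ with $v\in H(x,y)$ form a betweenness relation.

Given edges $(x',x,a)$ and $(y',y,a)$, the set $\delta(H(x',y'),a)$ is convex and contains $x$ and $y$. It therefore contains $v$, so there is an edge $(v',v,a)$ with $v'\in H(x',y')$. This proves the first claim, which implies that every chain is a line. \qed
\end{proof}

\begin{example}\label{ex:one}
Take nodes $1,\dots,N$, with an edge labeled $+$ from $i$ to $i+1$ and an edge labeled $-$ from $i+1$ to $i$ for each $i<N$. Both letters map intervals to intervals, so $b=c=1$. Each of the nodes $2,\dots,N-1$ is entered by both letters. By \eqref{eq:colex}, these nodes are pairwise incomparable under either alphabet order. Hence $q^*\ge N-2$.
\end{example}

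\begin{example}\label{ex:two}
Take nodes $s,v_1,\dots,v_N$, edges $(s,v_1,a_2)$ and $(s,v_1,a_3)$, and edges $(v_i,v_{i+1},a_1)$ for $i<N$. If $a_1\prec a_2\prec a_3$, then $s<v_N<\dots<v_1$ is a co-lex relation, so $q^*=1$. If $a_2\prec a_1\prec a_3$, then $v_1$ is incomparable with every other $v_i$. Applying \eqref{eq:colex} backwards shows that all the $v_i$ are pairwise incomparable, so $q\ge N$.
\end{example}

\section{The quotient graph}

Write $u\equiv v$ if $u$ and $v$ belong to the same closed sets. Equivalently, $\cl(\{u\})=\cl(\{v\})$, so $\equiv$ is computable in polynomial time. Note that
\begin{equation}\label{eq:equiv}
(u,v,u)\in B\ \text{ and }\ (v,u,v)\in B\quad\Longrightarrow\quad u\equiv v .
\end{equation}

\begin{definition}
The graph $\widehat G$ has the classes of $\equiv$ as nodes. It has an edge $([u],[v],a)$ whenever $(u,v,a)\in E$. We denote its numbers of nodes and edges by $n$ and $m$.
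\end{definition}

Clearly $n\le m$ and $\sigma\le m$. A closed set is a union of classes, and we identify it with the corresponding set of nodes of $\widehat G$.

\begin{lemma}\label{lem:quotient}
If $U$ is closed, then $\delta(U,a)$ is the same in $G$ and in $\widehat G$. Moreover, $m\le|E/_{\le_G}|+1$ for every alphabet order, where $E/_{\le_G}$ is counted without the added loops.
\end{lemma}

\begin{proof}
Since $U$ is a union of classes, the edges of $\widehat G$ with source in $U$ are the images of the edges of $G$ with source in $U$. Since $\delta(U,a)$ is also a union of classes, the first claim follows.

If $u\le_Gv\le_Gu$, then $u\equiv v$ by Lemma~\ref{lem:all} and \eqref{eq:equiv}. So $\widehat G$ is a further quotient of the graph used in Theorem~\ref{thm:old}. All nodes entered by $\#$ are equivalent under $\le_G$, so their loops contribute at most one edge. \qed
\end{proof}

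\section{Ordering the quotient graph}\label{sec:order}

Concatenating an optimal family of lines would give each closed set at most $b$ runs. We do not know how to find such a family, but we can come within a logarithmic factor.

\begin{theorem}\label{thm:order}
In randomized polynomial time one can number the nodes of $\widehat G$ by $0,\dots,n-1$ so that, with probability at least $1-1/m$, every closed set has at most $K=\lceil18b\log m\rceil+1$ runs.
\end{theorem}

We first describe a relaxation. Let $W\subseteq V$ have $k\ge2$ elements. An \emph{arc} is an ordered pair of distinct elements of $W$. For a closed set $U$, let $\out(U)$ be the set of arcs $(u,v)$ with $u\in U$ and $v\notin U$.

Two distinct arcs $(u,v)$ and $(u',v')$ \emph{conflict} if $(u,v,u')\in B$ or $(u,v',u')\in B$. This relation is symmetric by Lemma~\ref{lem:max}. Since $U$ is closed, no two arcs of $\out(U)$ conflict.

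Consider the following semidefinite program. Its variables are a number $t$, a vector $w$ indexed by arcs, and a symmetric matrix $Y$ indexed by arcs. We minimize $t$ subject to
\begin{gather*}
t\le3k^2,\qquad 0\le w_{uv}=w_{vu}\le2,\qquad \sum_{v\ne u}w_{uv}\ge1\quad(u\in W),\\
Y_{ee}=w_e,\qquad Y_{ef}=0\ \text{ if $e\ne f$ do not conflict},\\
M=\begin{pmatrix}t&w^{\mathsf T}\\ w&Y\end{pmatrix}\ \text{is positive semidefinite}.
\end{gather*}

\begin{lemma}\label{lem:sdp}
In polynomial time one can find a rational feasible solution such that $\sum_{e\in\out(U)}w_e\le5b$ for every closed set $U$.
\end{lemma}

\begin{proof}
Take any feasible solution and any closed $U$. Let $\chi$ be the indicator vector of $\out(U)$, and put $s=w^{\mathsf T}\chi$. No two arcs of $\out(U)$ conflict, so $\chi^{\mathsf T}Y\chi=s$. Evaluating the quadratic form of $M$ at $(1,-\chi)$ gives $t-2s+s\ge0$. Thus $s\le t$, and it suffices to find a feasible solution with $t\le5b$.

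We show that the optimum is at most $4b$. Restrict an optimal family of lines to $W$ and concatenate them into a sequence $x_1,\dots,x_k$. Give weight $1$ to the arcs $(x_i,x_{i+1})$ and $(x_{i+1},x_i)$, and weight $0$ to all others. Partition the arcs of weight $1$ into groups as follows. The forward arcs within one line form a group, and so do its backward arcs. Each arc joining two lines forms a group by itself. The number $t$ of nonempty groups is at most $\min\{4b,2k\}$.

Any two arcs in one group conflict. Indeed, let $i<j$, with $x_i,\dots,x_{j+1}$ in one line. The forward arcs at positions $i$ and $j$ conflict because $(x_i,x_{i+1},x_j)\in B$. The backward arcs conflict because $(x_{i+1},x_j,x_{j+1})\in B$. When $j=i+1$, these triples are in $B$ by Lemma~\ref{lem:max}. Hence
\[
M=\sum_{\text{groups }C}\binom{1}{\chi_C}\binom{1}{\chi_C}^{\!\mathsf T}
\]
is feasible, where $\chi_C$ is the indicator vector of $C$.

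After eliminating the equalities, the feasible region lies in a ball of radius $\mathrm{poly}(k)$. It also contains a ball of radius $1/\mathrm{poly}(k)$ around the point $w_e=3/2$, $Y=\mathrm{diag}(w)$, $t=2k^2$. To see this, note that the linear inequalities have slack there, and that the quadratic form of $M$ at $(z,y)$ equals
\[
\Big(t-\sum_ew_e\Big)z^2+\sum_ew_e(z+y_e)^2,
\]
with $t-\sum_ew_e\ge k^2/2$. The ellipsoid method \cite{GLS} therefore solves the program to any prescribed accuracy in polynomial time. Moving its output slightly towards the center of this ball gives an exactly feasible point with $t\le4b+1\le5b$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:order}]
Assume $n\ge2$, and let $W_0$ contain one node from each class. Start with $W=W_0$, and repeat the following round while $|W|\ge2$.
\begin{enumerate}
\item Compute $w$ by Lemma~\ref{lem:sdp}.
\item Independently for each $u\in W$, choose a link $\{u,v\}$ with probability $w_{uv}/\sum_{v'}w_{uv'}$.
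\item Keep in $W$ one node from each connected component formed by the links of this round.
\end{enumerate}
Each component has at least two nodes, so there are at most $\log n$ rounds. Together, the links of all rounds connect $W_0$. Take a spanning tree of the resulting graph and number its nodes in depth-first preorder.

Fix a closed set $U$. Let $X_U$ count the chosen links with exactly one endpoint in $U$. Condition on all rounds before a given one, and let $p_u$ be the probability that $u$ chooses such a link in that round. Since $\sum_{v'}w_{uv'}\ge1$ and $w$ is symmetric,
\[
\sum_up_u\le2\sum_{e\in\out(U)}w_e\le10b .
\]
If $X'$ is the contribution of this round to $X_U$, the conditional expectation of $2^{X'}$ is $\prod_u(1+p_u)\le\exp(10b)$. Multiplying over the rounds gives
\[
\mathbb E[2^{X_U}]\le\exp(10b\log n)\le n^{15b}.
\]

A closed set is determined by its intersection with $W_0$. This intersection is a block of consecutive elements in each of $b$ lines restricted to $W_0$. So there are at most $(1+n(n+1)/2)^b\le n^{2b}$ closed sets. By Markov's inequality and a union bound, the probability that some closed $U$ has $X_U\ge18b\log m$ is at most $n^{17b}/m^{18b}\le1/m$.

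Finally, a depth-first traversal uses every tree edge twice. Hence at most $2X_U$ pairs of consecutively numbered nodes are separated by $U$, and $U$ has at most $X_U+1$ runs. \qed
\end{proof}

\section{Storing the quotient graph}\label{sec:space}

Throughout this section, the nodes of $\widehat G$ are numbered so that every $R(\alpha)$ has at most $K$ runs. For an integer $D\ge1$, the \emph{cell} of an edge $(u,v,a)$ of $\widehat G$ is the triple $(a,\lfloor u/D\rfloor,\lfloor v/D\rfloor)$. Let $z_D$ be the number of distinct cells of edges. We will show that $z_D$ is small already for a small $D$.

For the analysis only, fix an alphabet order of width $q^*$. Write $\le$ for the corresponding relation $\le_G$, and partition $V$ into $q^*$ chains. The next lemma is a variant of the monotonicity property proved in \cite{Cot}.

\begin{lemma}\label{lem:exchange}
Let $u\le v$, $u\in R(\alpha)$ and $v\in R(\beta)$, where $|\alpha|=|\beta|$ and $\beta\prec\alpha$. Then $u\in R(\beta)$ and $v\in R(\alpha)$.
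\end{lemma}

\begin{proof}
We use induction on the length. The case $u=v$ is immediate. Otherwise, write $\alpha=\alpha'a$ and $\beta=\beta'a'$. Choose edges $(u',u,a)$ and $(v',v,a')$ with $u'\in R(\alpha')$ and $v'\in R(\beta')$. We have $a\preceq a'$ by \eqref{eq:colex}, and $a'\preceq a$ because $\beta\prec\alpha$. Thus $a=a'$, $u'\le v'$ and $\beta'\prec\alpha'$. Apply the inductive hypothesis to $u'$ and $v'$. \qed
\end{proof}

Let $\inf v$ and $\sup v$ be the smallest and the largest label of a left-infinite walk ending at $v$. They exist by K\"onig's lemma. Every walk can be extended backwards, so the length-$k$ suffix of $\inf v$ is the smallest word $\alpha$ of length $k$ with $v\in R(\alpha)$. The same holds for $\sup v$ and the largest word. In particular, both strings are constant on each class of $\equiv$. Lemma~\ref{lem:exchange} gives
\begin{equation}\label{eq:monotone}
u\le v\quad\Longrightarrow\quad\inf u\preceq\inf v\ \text{ and }\ \sup u\preceq\sup v .
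\end{equation}

\begin{lemma}\label{lem:ties}
If $u\le v$, $\inf u=\inf v$ and $\sup u=\sup v$, then $u\equiv v$.
\end{lemma}

\begin{proof}
Let $T$ consist of the triples $(x,p,y)$ with $x\le p$ and $\inf x=\inf p$. We claim that $T$ is a betweenness relation. Take such a triple and edges $(x',x,a),(y',y,a)$. If $x=p$, use $p'=x'$. Otherwise, choose an edge $(p',p,a')$ with $\inf p=(\inf p')a'$. Then
\[
(\inf x')a\succeq\inf x=(\inf p')a',
\]
whereas $a\preceq a'$ by \eqref{eq:colex}. Hence $a=a'$, $x'\le p'$ and $\inf x'\succeq\inf p'$. By \eqref{eq:monotone}, $\inf x'=\inf p'$, so $(x',p',y')\in T$.

It follows that $(u,v,u)\in B$. Reversing all inequalities and using suprema gives $(v,u,v)\in B$. Now apply \eqref{eq:equiv}. \qed
\end{proof}

Let $I(\beta)$ be the set of nodes whose infimum ends with $\beta$. Let $S(\beta)$ be the set of nodes whose supremum ends with $\beta$. These sets depend on an alphabet order that the algorithm never sees. Nevertheless, they have few runs in our numbering.

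\begin{lemma}\label{lem:boolean}
Each of $I(\beta)$ and $S(\beta)$ meets every chain in consecutive elements, and is obtained from $R(\beta)$ by removing at most $q^*$ sets of the form $R(\gamma)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:monotone}. For the second, consider a chain that meets $R(\beta)\setminus I(\beta)$, and let $v$ be its last node in this set. Let $\gamma\prec\beta$ be the suffix of $\inf v$ of length $|\beta|$. By Lemma~\ref{lem:exchange}, $R(\gamma)$ contains every node of this chain that lies in $R(\beta)\setminus I(\beta)$. Also, $R(\gamma)$ is disjoint from $I(\beta)$. Thus one removal per chain suffices. The argument for $S(\beta)$ is symmetric. \qed
\end{proof}

\begin{lemma}\label{lem:cells}
There is $D\le n$ such that $\log D=O(\log(\sigma q^*K\log m))$ and $z_D\log m=O(m\log\sigma)$.
\end{lemma}

\begin{proof}
Put $h=\lceil\sigma^4(q^*)^4K^2\log m\rceil$. If $n\le\sigma h$, take $D=n$. Then $z_D\le\sigma$, and $\sigma\log m=O(m\log\sigma)$ because $2\le\sigma\le m$. Otherwise, take $D=\sigma h$.

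\emph{A tree of sets.} Choose $L$ so large that distinct infima differ in their last $L$ letters, and likewise for suprema. Form a tree with root $V$. For $k\le L$, its vertices at depth $k$ are the nonempty sets $I(\beta)$ with $|\beta|=k$. Its vertices at depth $L+k$ are the nonempty sets $I(\beta)\cap S(\gamma)$ with $|\beta|=L$ and $|\gamma|=k$.

Every tree set is a union of classes, and every internal one is the disjoint union of at most $\sigma$ children. By Lemma~\ref{lem:ties}, a leaf contains at most $q^*\le h$ classes. By Lemma~\ref{lem:boolean}, each tree set meets each chain in consecutive elements and is a Boolean combination of at most $2q^*+2$ sets $R(\gamma)$.

\emph{Clusters.} Going bottom-up, mark a tree vertex if it contains at least $h$ classes that lie in no marked proper descendant. At most $n/h$ vertices are marked. Then mark the root and all lowest common ancestors of marked vertices. The total number $\mu$ of marks is at most $2(n/h+1)\le4n/h$.

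Assign each class to the lowest marked vertex containing it. The classes assigned to one vertex form a \emph{cluster}. The bottom-up rule leaves at most $\sigma h=D$ classes in each cluster, and the additional marks only split clusters. Since the marks are closed under lowest common ancestors, each cluster is a tree set minus at most $\sigma$ tree sets, one below each child. Consequently:
\begin{enumerate}
\item a cluster meets each chain in at most $\sigma+1$ blocks of consecutive elements;
\item a cluster is a Boolean combination of $O(\sigma q^*)$ sets $R(\gamma)$, so it has $O(\sigma q^*K)$ runs.
\end{enumerate}
Each of these runs has length at most $D$. Hence $\lfloor u/D\rfloor$ takes $O(\sigma q^*K)$ values as $u$ ranges over a cluster.

\emph{Edges between clusters.} Cut each chain into \emph{pieces}, namely maximal blocks of consecutive elements within one cluster. A chain has at most $(\sigma+1)\mu$ pieces. Fix a letter $a$ and two chains $C,C'$, possibly equal, and consider the edges of $G$ labeled $a$ from $C$ to $C'$.

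We claim that there are no two such edges $(u',u,a)$ and $(v',v,a)$ with $u$ in an earlier piece than $v$ and $u'$ in a later piece than $v'$. Otherwise, \eqref{eq:colex} would give $u'\le v'$, while also $v'\le u'$. By \eqref{eq:monotone}, all elements of $C$ from $v'$ to $u'$ would have the same infimum and supremum. They would then lie in one piece, a contradiction.

The pairs of pieces joined by these edges thus form a sequence that is nondecreasing in both coordinates. There are at most $2(\sigma+1)\mu$ of them. Summing over $a$, $C$ and $C'$, only $O(\sigma^2(q^*)^2\mu)$ triples consisting of a letter and two clusters contain an edge. Each triple gives rise to $O((\sigma q^*K)^2)$ cells. Therefore
\[
z_D=O(\sigma^4(q^*)^4K^2\mu)=O(n/\log m),
\]
which proves the lemma. \qed
\end{proof}

The \emph{edge list} of $\widehat G$ contains its edges sorted by label, then by source, then by target.

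\begin{lemma}\label{lem:encode}
For every $D\le n$, the edge list can be stored in $2m\log D+O(m+z_D\log m)$ bits, with constant-time access to its $i$-th edge.
\end{lemma}

\begin{proof}
Store the $z_D$ cells in lexicographic order, indexed from $0$. A \emph{row} consists of the cells that share their first two coordinates. With each cell, store the index $s$ of the first cell in its row and the number $\ell$ of cells in that row. This takes $O(z_D\log m)$ bits.

Give an edge $(u,v,a)$ in cell $s+j$, where $0\le j<\ell$, the code
\[
sD^2+(u\bmod D)\,\ell D+jD+(v\bmod D).
\]
The codes of this row lie in $[sD^2,(s+\ell)D^2)$, and codes increase along the edge list. All codes are smaller than $z_DD^2\le mD^2$. Their Elias--Fano representation therefore takes $2m\log D+O(m)$ bits and supports constant-time access \cite{Nav}.

To decode, divide the code by $D^2$ and round down. This gives the index of some cell in the correct row, and hence $s$ and $\ell$. Integer divisions then recover $j$, $u\bmod D$ and $v\bmod D$, which determine the edge. \qed
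\end{proof}

\section{Indexing for pattern matching}

A search will store $R(\alpha)$ as a list of runs. The image of one run may be scattered, because the run need not be closed. However, the closure of the run is still contained in $R(\alpha)$, and the image of this closure has few runs. This observation leads to our main result.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given an edge-labeled graph $G$, builds an index for pattern matching on $G$. The index always answers correctly. With probability at least $1-1/m$, it takes
\[
O\big(m(\log\sigma+\log q^*+\log\log m)\big)
\]
bits and answers every pattern $P$ in $O(|P|\,b^2\log^4m)$ time. Here $b\le c\le q^*$, and $m\le|E/_{\le_G}|+1$ for every order of the alphabet.
\end{theorem}

\begin{proof}
Compute $B$ and $\widehat G$, and number the nodes by Theorem~\ref{thm:order}. For the space and time bounds, assume that every closed set has at most $K=O(b\log m)$ runs.

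\emph{Construction.} Store the edge list by Lemma~\ref{lem:encode}, trying all $D\le n$ and keeping the smallest representation. By Lemma~\ref{lem:cells} and $b\le q^*$, this is within the claimed space.

A \emph{dyadic range} of the edge list is a range of positions $[j2^i,(j+1)2^i)$ contained in $[0,m)$. For each dyadic range $J$ whose edges all have the same label $a$, let $S_J\subseteq V$ be the union of their source classes, and compute
\[
Z_J=\delta(\cl(S_J),a).
\]
Let $K_0$ be the largest number of runs among these sets. They are closed by Lemma~\ref{lem:coherence}, so $K_0\le K$.

Let $g$ be the smallest power of two with $g\ge K_0\log m$. For each such $J$ with $|J|\ge g$, store the runs of $Z_J$ in a slot of $O(K_0\log m)$ bits, addressed by the length and position of $J$. There are at most $2m/g$ dyadic ranges of length at least $g$, so the slots take $O(m)$ bits.

The construction runs in polynomial time, and it uses none of $b$, $c$, $q^*$ and $K$.

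\emph{Queries.} Start with $U=V$, which is one run. To read a letter $a$, process each run of $U$ as follows. Find by binary search the range of edges labeled $a$ whose source lies in that run. Split this range into fewer than $2g$ single edges and $O(\log m)$ dyadic ranges of length at least $g$. Collect the target of each single edge and the runs of $Z_J$ for each dyadic range $J$. Once all runs of $U$ have been processed, sort and merge the collected intervals.

The result contains $\delta(U,a)$, because $Z_J$ contains every target in $J$. Conversely, each range $J$ that we use satisfies $S_J\subseteq U$. Since $U$ is closed, $\cl(S_J)\subseteq U$, and so $Z_J\subseteq\delta(U,a)$. By Lemma~\ref{lem:quotient}, the result is exactly $\delta(U,a)$, which is again closed. After the last letter we have $R(P)$, and we report whether it is empty. This argument holds for any numbering.

For one letter, we perform $O(K)$ binary searches and collect
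\[
O\big(K(g+K_0\log m)\big)=O(K^2\log m)
\]
intervals. Sorting them takes $O(K^2\log^2m)=O(b^2\log^4m)$ time. \qed
\end{proof}

On Example~\ref{ex:one}, the query bound falls from at least order $N^2$ per letter, under either alphabet order, to $O(\log^4N)$. On Example~\ref{ex:two} with the unfavorable order, it falls in the same way, and the space bound falls from order $N\log N$ to $O(N\log\log N)$ bits.

If we only wish to compete with the best alphabet order, the $\log\log m$ term is unnecessary.

\begin{corollary}\label{cor:nologlog}
In randomized polynomial time one can build an index that, with probability at least $1-1/m$, takes $O(|E|\log(\sigma q^*))$ bits and has query time $O(|P|(q^*)^2\log^4|E|)$.
\end{corollary}

\begin{proof}
We may assume that $|E|$ exceeds a fixed constant. If $\sigma>\log|E|/\log\log|E|$, then $\log\log m=O(\log\sigma)$, and Theorem~\ref{thm:main} applies. Otherwise, $\sigma!\le\sigma^\sigma\le|E|$. We can then try all alphabet orders and use Theorem~\ref{thm:old} with one of minimum width. \qed
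\end{proof}

\section{Generalizations and applications to automata theory}

A partition of $V$ is \emph{forward-stable} if $\delta(X,a)$ is a union of parts for every part $X$ and every letter $a$. The coarsest such partition is computable in polynomial time. Let $H$ be the quotient of $G$ by this partition. The width of the CFS order of \cite{BKPT} is the width of $\le_H$.

\begin{corollary}\label{cor:cfs}
In Theorem~\ref{thm:main}, one can replace $q^*$ by the minimum CFS width over all alphabet orders, with $m$ at most the number of edges of $H$. The query time is $O(|P|\min\{b(G),b(H)\}^2\log^4m)$, and $b(H)$ is at most this minimum CFS width.
\end{corollary}

\begin{proof}
By forward stability, an edge $([x'],[x],a)$ of $H$ lifts to an edge labeled $a$ from some node of $[x']$ to $x$ itself. Lifting walks backwards shows that the same patterns occur in $G$ and $H$.

The same lifting shows that the images of the triples of $B$ form a betweenness relation on $H$. After repeated nodes are deleted, the images of an optimal family of lines therefore partition $H$ into lines. Hence $b(H)\le b(G)$. Now apply Theorem~\ref{thm:main} to $H$. \qed
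\end{proof}

Every $R(\alpha)$ is a union of parts of any forward-stable partition. In Examples~\ref{ex:one} and~\ref{ex:two}, these sets separate all pairs of nodes. Thus $H=G$ in both examples, and the gaps hold for CFS orders too.

\begin{remark}
Membership in the language of an NFA is a special case of pattern matching. Add a loop with a new label $@$ at the initial state. Add one new node, entered from every final state by a new label $\$$. A word $\alpha$ is accepted if and only if $@\alpha\$$ occurs in the resulting graph, to which Theorem~\ref{thm:main} applies.
\end{remark}

It is natural to ask for query time linear in the width. We finish with evidence that this is impossible for general graphs.

In the OuMv$_k$ problem of Jin and Xu \cite{JX}, one preprocesses a set $M\subseteq[N]^k$. Each query then gives sets $U_1,\dots,U_k\subseteq[N]$ and asks whether $U_1\times\dots\times U_k$ meets $M$. Their hypothesis states that, for constants $k\ge2$ and $\gamma,\varepsilon>0$, polynomial preprocessing does not allow $N^\gamma$ online queries in total time $O(N^{\gamma+k-\varepsilon})$. We understand it to include randomized algorithms. The following reduction uses path gadgets of the kind found in \cite{EMT,BGKL}.

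\begin{proposition}\label{prop:lower}
Assume the OuMv$_k$ hypothesis for all $k$. For any constants $d\ge0$ and $0<\varepsilon\le2$, no index built in polynomial time has query time $O(|P|^dq^{2-\varepsilon}\log^d|E|)$ on all graphs. The same holds with $q^*$, $c$ or $b$ in place of $q$.
\end{proposition}

\begin{proof}
Let $k=2h$. For each $x\in[N]^h$, create two disjoint copies $L_x,L'_x$ of a path with $hN$ steps, indexed by $(t,i)\in[h]\times[N]$ in lexicographic order. Step $(t,i)$ has an edge labeled $1$. It also has a parallel edge labeled $0$, unless $i=x_t$. For each $(x,y)\in M$, join the end of $L_x$ to the start of $L'_y$ by an edge labeled $\$$.

Let $\chi_t$ be the characteristic string of $U_t$. The pattern
\[
\chi_1\cdots\chi_h\ \$\ \chi_{h+1}\cdots\chi_k
\]
occurs if and only if $U_1\times\dots\times U_k$ meets $M$. It has length $O(N)$, and all four widths are at most $|V|=O(N^{h+1})$. The assumed index would answer in
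\[
O\big(N^{d+(h+1)(2-\varepsilon)}\log^dN\big)
\]
time. This is $O(N^{k-1})$ once $\varepsilon(h+1)>d+3$, contrary to the hypothesis. \qed
\end{proof}

The patterns in this reduction are short. The proposition does not exclude savings that grow with the pattern length, such as those recently obtained by Jin \cite{Jin} for NFA acceptance.

\section{Conclusions and future work}

A graph can be searched almost as fast as its best path-coherent preorder allows, in almost the space that its best alphabet order allows. Neither order has to be found. We have not characterized the graphs with a path-coherent order, as proposed in \cite{Cot}, but our result shows that they can all be indexed without such a characterization.

Two questions remain. First, our space bound depends on $q^*$, because Section~\ref{sec:space} uses infima and suprema. We do not know whether $q^*$ can be replaced there by $c$ or $b$. Second, the construction computes a ternary relation and solves semidefinite programs. It would be useful to obtain the same index deterministically, or within the construction time of Theorem~\ref{thm:old}.

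\end{document}
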